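# The Minimum Service Time of Variable-Length Codes with Noisy Stop Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, to within an additive constant, the minimum average service time of variable-length codes whose stop signal crosses a noisy channel. In the protocol of Östman *et al.* (2019), the receiver decodes and then repeats an acknowledgment. When the transmitter may detect this acknowledgment sequentially, the largest number of messages for error probability $\epsilon$ and average service time $\ell$ satisfies
$$\log M=\frac{C\ell}{1-\epsilon}-\Bigl(1+\frac{3C}{2D}\Bigr)\log \ell+O(1).$$
Here $C$ is the forward capacity and $D$ is the divergence between the two feedback output laws. Codes that test each feedback output separately, as in the earlier bounds, lose at least order $\sqrt\ell$. We then let the receiver signal before it is sure. If $D>C$, the term $3C/2D$ disappears, and the noise costs only a bounded number of rounds. If $D<C$, every code pays a logarithmic price, whose constant we find for random codebooks.

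## I. Introduction

In a variable-length stop-feedback (VLSF) code, such as hybrid ARQ, the transmitter sends segments of a codeword until it learns that the receiver has decoded. In practice it learns this through a noisy link. A false acknowledgment loses the packet, and a missed one wastes a round. This paper asks how much service time the noise must cost.

For noiseless feedback, the random-coding bound of Polyanskiy, Poor and Verdú [2, Thm. 3] gives $\log M\ge C\ell/(1-\epsilon)-\log\ell+O(1)$. Östman, Devassy, Durisi and Ström [1, Thm. 1] extended that bound to noisy feedback and a maximum latency. They left open how to obtain a tight converse, and whether their bound is tight to second order. We give a converse that is tight to within a constant, and we answer the second question in the negative.

*Contributions.*

- Theorem 1 extends [1, Thm. 1] to any sequential detector at the transmitter.
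- Theorem 2 shows that the new bound is optimal to within $O(1)$ rounds among all codes whose receiver decodes and then acknowledges. It covers fixed and polynomially small error probabilities.
- Theorem 3 shows that no encoder or decoder can approach this performance with the detector of [1].
- Theorem 4 drops all restrictions on the receiver. It identifies $D=C$ as the threshold between a bounded and a logarithmic price for the noise.

*Prior Art.* The best bounds we know for the model of [1] are due to Östman [3], who sharpened the random-coding bound, constructed explicit codes and derived a computable converse. Those results concern a fixed one-round detector and are evaluated numerically. Theorem 3 applies to the finite-alphabet codes of both papers. For noiseless full feedback, Yavas [4] found the second-order term and noted that the stop-feedback case was open. Sparse noiseless stop feedback is studied in [5].

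Draper and Sahai [6] studied error exponents with noisy feedback, and Niesen and Tchamkerten [7] formulated synchronization as the tracking of a stopping time. Our first detector is a weighted form of Page's CUSUM rule [8]. Our lower bound on its delay builds on change-of-measure arguments from quickest detection [9], [10]. The new difficulty is that the code designer chooses the law of the change point.

We also borrow the splitting of a transmission at a posterior threshold [11], [12], the anti-concentration estimate behind [13, Lem. 47], and the positivity of the noise operator [14]. Early acknowledgments have been proposed for practical systems [15].

*Notation.* Logarithms are natural, $H$ denotes entropy, and $x^\pm=\max\{\pm x,0\}$. We write $\mathbb E[Z;\mathcal A]$ for $\mathbb E[Z\,1_{\mathcal A}]$.

## II. System Model

In round $\nu$ the transmitter sends a segment $X_\nu\in\mathcal X$ of $n$ channel uses, and the receiver observes $Y_\nu\sim P_{X_\nu}$. The receiver then sends $F_\nu\in\{\mathrm c,\mathrm s\}$ ("continue" or "stop") using $n_{\rm f}$ channel uses, and the transmitter observes $\bar Y_\nu\sim P^{(F_\nu)}$. The two channels are memoryless across rounds and have independent noise.

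We fix $n$ and $n_{\rm f}$ and measure time in rounds. As in [1], the receiver learns when the transmitter moves to a new message. For the analysis, all sequences are continued beyond that time.

### A. Definition of a VLSF Code

**Definition 1.** A code with $M$ messages and maximum latency $\ell_{\rm m}$ consists of:

- common randomness $U$, and inputs $X_\nu=f_\nu(U,W)$, where the message $W$ is uniform on $\{1,\dots,M\}$;
- feedback symbols $F_\nu$, which are functions of $(U,Y^\nu)$;
- a service time $T\in\{0,\dots,\ell_{\rm m}\}$, which is a stopping time of $(U,\bar Y^\nu)$;
- an estimate $\widehat W$, possibly an erasure, which is a function of $(U,T,Y^T)$.

The value $T=0$ means that the packet is dropped, as in the time sharing of [1, Sec. IV].

A code is *committed* if there is a stopping time $\sigma\ge1$ of $(U,Y^\nu)$ such that $F_\nu=\mathrm s$ exactly when $\nu\ge\sigma$, and $\widehat W$ is a function of $(U,Y^\sigma)$ if $\sigma\le T$ and an erasure otherwise. This is the receiver of [1].

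A committed code is *one-shot* if, given $U$, the transmitter either drops the packet or applies one fixed, possibly randomized, test to each $\bar Y_\nu$ separately. It stops at the first positive outcome, or at a fixed deadline if that comes earlier. The codes of [1] and [3] are one-shot.

Let $\ell^*\le\ell^*_{\rm com}\le\ell^*_{\rm os}$ be the infima of $\mathbb E[T]$ subject to $\mathbb P[\widehat W\ne W]\le\epsilon$ over all codes, committed codes and one-shot codes, respectively.

### B. Assumptions

**(A1)** The set $\mathcal X$ is finite and the capacity $C$ per round is positive. The laws $P_x$ are mutually absolutely continuous, and each $\mathrm dP_x/\mathrm dP_{x'}$ has finite moments of all orders under $P_{x'}$.

**(A2)** The laws $P^{(\mathrm s)}\neq P^{(\mathrm c)}$ are mutually absolutely continuous, and $\Lambda=\log(\mathrm dP^{(\mathrm s)}/\mathrm dP^{(\mathrm c)})$ has a finite second moment under both.

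Assumption (A1) covers discrete channels with positive transition probabilities and Gaussian channels with finite constellations. Put
$$D=D(P^{(\mathrm s)}\|P^{(\mathrm c)}),\qquad C_1=\max_{x,x'}D(P_x\|P_{x'}),\qquad L(j,t)=\sum_{\nu=j}^t\Lambda(\bar Y_\nu).$$
Let $\bar{\mathbb P}_j$ be the law of the feedback outputs when $\mathrm s$ is sent from round $j$ on and $\mathrm c$ before. Under $\bar{\mathbb P}_\infty$ only $\mathrm c$ is sent.

## III. Main Results

Fix an input distribution $P_X$ with positive mutual information, and a threshold $\gamma>0$. Let $S_t$ and $\tilde S_t$ be the information densities accumulated over $t$ rounds by the transmitted i.i.d. codeword and by an independent one. Let $\tau$ and $\tilde\tau$ be the first times at which they reach $\gamma$. Following [3, Prop. 5], set
$$\psi_\nu=\mathbb P[\tilde\tau=\nu\le\tau,\ \tilde S_\nu>S_\nu]+\tfrac12\mathbb P[\tilde\tau=\nu\le\tau,\ \tilde S_\nu=S_\nu].$$

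**Theorem 1.** *Let $T\in\{1,\dots,\ell_{\rm m}\}$ be any stopping time of the feedback outputs. Put $\xi_\nu=\bar{\mathbb P}_\infty[T\ge\nu]$ and $G_\nu=\max_{j\le\nu}\bar{\mathbb E}_j[T]$. There is a committed code with*
$$\mathbb E[T]\le\mathbb E[G_\tau],\qquad \mathbb P[\widehat W\neq W]\le\sum_{\nu=1}^{\ell_{\rm m}}\Bigl((\xi_\nu-\xi_{\nu+1})\,\mathbb P[\tau>\nu]+(M-1)\xi_\nu\psi_\nu\Bigr).\tag{1}$$
*In particular, under (A2), for every $\delta\in(0,1)$ there is a committed code with*
$$\mathbb E[T]\le\mathbb E[\tau]-1+\frac{\log(1/\delta)+H(\tau)}{D}+\frac{\mathbb E_{P^{(\mathrm s)}}[\Lambda^2]}{D^2},\tag{2}$$
$$\mathbb P[\widehat W\ne W]\le\delta+\mathbb P[\tau>\ell_{\rm m}]+(M-1)e^{-\gamma}.\tag{3}$$

*Proof:* See Appendix A.

For a one-shot detector, (1) reduces to [3, Props. 4 and 5]. Bounding $\psi_\nu$ by $\mathbb P[\tilde\tau=\nu\le\tau]$ then gives [1, Thm. 1].

The remaining theorems assume (A1) and (A2), and let $M\to\infty$. Write
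$$k=\log M,\qquad \alpha=\min\{\epsilon,1/k\},\qquad b=\log(1/\alpha),\qquad \beta=b+\tfrac12\log k .$$
Fix $A\ge1$. Theorems 2 and 4 hold uniformly over
$$k^{-A}\le\epsilon<1,\qquad \ell_{\rm m}\ge k/C+K_0\sqrt{k\log k},\tag{4}$$
where $K_0$ depends only on $A$ and the channels. Their lower bounds hold for every $\ell_{\rm m}\le\infty$.

**Theorem 2.**
$$\ell^*_{\rm com}=(1-\epsilon)\Bigl(\frac{k+b}{C}+\frac{\beta}{D}\Bigr)+O(1).$$

*Proof:* See Appendix C.

For fixed $\epsilon$ we have $b=\log k$ and $\beta=\frac32\log k$, which gives the expansion in the abstract. The term $\frac12\log k$ in $\beta$ appears because a good code has about $\sqrt k$ plausible decoding times, and each can cause a false stop.

**Theorem 3.** *Suppose that $\chi^2(P^{(\mathrm s)}\|P^{(\mathrm c)})<\infty$, and fix $\epsilon_0<1$. There is $\kappa>0$ such that, for all large $k$, all $\epsilon\le\epsilon_0$ and all $\ell_{\rm m}$,*
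$$\ell^*_{\rm os}\ge(1-\epsilon)\,k/C+\kappa\sqrt k .$$

*Proof:* See Appendix D.

Thus Theorem 1 lowers the excess service time from at least order $\sqrt k$ to the optimal order $\log k$.

A general code may exchange the roles of the two feedback symbols. We therefore label them so that $D\ge D(P^{(\mathrm c)}\|P^{(\mathrm s)})$. Define
$$\Pi=\ell^*-(1-\epsilon)(k+b)/C .$$

**Theorem 4.**

1. *If $D>C$, then $\Pi=O(1)$.*
2. *If $D\le C$, then*
$$(1-\epsilon)\frac{C-D}{CC_1}\,b-o(b)\ \le\ \Pi\ \le\ (1-\epsilon)\Bigl(\frac1D-\frac1C\Bigr)\beta+o(b).$$
3. *Suppose the codebook is required to be drawn i.i.d. from a capacity-achieving distribution, with everything else arbitrary. Then the upper bound in part 2 is an equality.*

*Proof:* See Appendices E and F.

The bound $\Pi\ge-O(1)$ is proved without using the feedback law. It therefore also holds for noiseless feedback, where [2, Thm. 3] attains it. Hence $\Pi$ is the price of the noise.

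To interpret Theorem 4, note that the transmitted codeword begins to stand out when its information density reaches $k-\frac12\log k$. From then on, $\beta$ nats of evidence must cross each link. A committed code uses the two links one after the other. A general code can use them simultaneously, so only the slower one matters.

## IV. Examples

*The bi-AWGN scenario.* With antipodal repetition at feedback SNR $\rho_{\rm f}$, we have $D=2n_{\rm f}\rho_{\rm f}$, and Theorems 2–4 all apply. At 0 dB on both links, $C\approx0.337n$ and $D=2n_{\rm f}$. For $n=n_{\rm f}=1$ and fixed $\epsilon$, the backoff of $\log M$ from $C\ell/(1-\epsilon)$ is:

- at least of order $\sqrt\ell$ for one-shot codes;
- about $1.25\log\ell$ for committed codes;
- $\log\ell+O(1)$ for general codes.

*Identical links.* If the feedback channel is a copy of the forward channel, its two most distinguishable inputs give $D=C_1>C$. The noise then costs a bounded number of rounds on every channel satisfying (A1).

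## V. Conclusion

We have found the minimum service time of the decode-then-acknowledge protocol to within a constant, and the unrestricted minimum to within a constant when $D>C$. For $D<C$ we have the order of the price for all codes, but its constant only for random codebooks. Whether a structured codebook can do better remains open.

Theorems 2–4 are asymptotic, with $n$ and $n_{\rm f}$ fixed. We have not evaluated the gains at the 30-bit payloads of [1] and [3].

## Appendix A: Proof of Theorem 1

Draw $M$ independent i.i.d. codewords as part of $U$. Let $\sigma$ be the first round in which some codeword reaches $\gamma$. The receiver selects the codeword with the largest information density, breaking ties at random. Given all forward variables, the feedback outputs have law $\bar{\mathbb P}_\sigma$. Since $\sigma\le\tau$, we get $\mathbb E[T]\le\mathbb E[G_\tau]$.

An erasure has probability $\sum_\nu\bar{\mathbb P}_\infty[T=\nu]\,\mathbb P[\sigma>\nu]$, and $\mathbb P[\sigma>\nu]\le\mathbb P[\tau>\nu]$. A wrong selection in round $\nu$ has probability at most $(M-1)\psi_\nu$, and that round is reached with conditional probability $\xi_\nu$. This proves (1).

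Now put $h_j=-\log(\delta\,\mathbb P[\tau=j])$. Stop at the first $t$ such that $L(j,t)\ge h_j$ for some $j\le t$, or at $\ell_{\rm m}$ if that is earlier. Ville's maximal inequality gives $\bar{\mathbb P}_\infty[T<\ell_{\rm m}]\le\sum_je^{-h_j}=\delta$ and $\mathbb P[\tilde\tau<\infty]\le e^{-\gamma}$. This proves (3).

Under $\bar{\mathbb P}_j$ with $j\le\nu$, the process $L(\nu,\cdot)$ is a random walk with drift $D$. By Lorden's inequality [16], its mean overshoot over any level $h\ge0$ is at most $\mathbb E_{P^{(\mathrm s)}}[\Lambda^2]/D$. Wald's identity gives
$$G_\nu\le\nu-1+h_\nu/D+\mathbb E_{P^{(\mathrm s)}}[\Lambda^2]/D^2 .$$
Since $\mathbb E[h_\tau]=\log(1/\delta)+H(\tau)$, (2) follows. ∎

## Appendix B: Auxiliary Results

From now on $k$ is large, and $K$ and $\kappa$ denote positive constants that may change from line to line. A quantity is *negligible*, written $\mathrm{negl}$, if it is $O(k^{-p})$ for every $p$, uniformly over codes. Under (4), $b$ and $\beta$ are of order $\log k$.

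In the converse proofs we may assume $\mathbb E[T]<\infty$. For each round, generate in advance one sample from each feedback law, and call these samples the *feedback noise*. Given $U$ and the feedback noise, $T$ is a stopping time of the forward outputs. All stopping times and decisions below may depend on $U$ and the feedback noise.

Let $Q$ be the capacity-achieving output law, $\imath(x;y)=\log(\mathrm dP_x/\mathrm dQ)(y)$, and $d(x)=D(P_x\|Q)\le C$. For an arbitrary code put
$$S_t=\sum_{\nu\le t}\imath(X_\nu;Y_\nu),\qquad R_t=S_t+\sum_{\nu\le t}\bigl(C-d(X_\nu)\bigr),\qquad t_0=\Bigl\lceil\frac k{2C}\Bigr\rceil,\quad t_1=\Bigl\lceil\frac{2k}C\Bigr\rceil .$$
Given $(U,W)$, the process $R_t-Ct$ has independent centered increments with all exponential moments, and $e^{-S_t}$ is a martingale. We use four facts.

**(F1)** Except with negligible probability, $R_t\ge3k/2$ for all $t\ge t_1$, and for all $s\le t\le 2t_1$,
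$$|R_t-Ct|\le k^{2/3},\qquad |S_t-S_{t-1}|\le\log k,\qquad S_t-S_s\ge-\log^2k .$$
Also, for every $\delta>0$ and every stopping time $\sigma$, the variable $\sup_u\{(C-\delta)u-(R_{\sigma+u}-R_\sigma)\}$ has bounded mean on $\{\sigma<\infty\}$. These statements follow from the Chernoff and Ville inequalities.

**(F2)** If a decision $\hat w$ is made at a stopping time $\sigma$, then $\mathbb P[\hat w=W,\ S_\sigma\le k-z]\le e^{-z}$. Indeed, changing the output law to i.i.d. $Q$ expresses this probability as $M^{-1}\sum_w\mathbb E_Q[e^{S_\sigma(w)};\,\hat w=w,\ S_\sigma(w)\le k-z]$. With (F1), a correct decision before round $t_0$ has negligible probability.

**(F3)** For $t\ge t_0$ and an interval $I$ of length $z\ge1$,
$$\mathbb P[R_t\in I,\ R_t-S_t\le k^{3/4}\mid U]\le Kz/\sqrt k .$$
To see this, condition on $W$. If $R_t-S_t\le k^{3/4}$, at least half of the letters have $d(x)=C$, and for such letters $\imath(x;Y)$ has positive variance. The Berry–Esseen theorem applies.

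**(F4)** Let the codewords be i.i.d. from a capacity-achieving $P_X$. Then $R_t=S_t$, and $\imath\le\imath_{\max}<\infty$ on the support of $P_X$. The posterior of a letter is $P_X(x)e^{\imath(x;y)}$. Given the outputs, the terms of $S_t$ are therefore independent, with means $\mu(Y_\nu)\le\imath_{\max}$, bounded variances $v(Y_\nu)$ and bounded third moments. We have $\mathbb E[v(Y)]>0$, since otherwise $\imath$ would not depend on $x$ and $C$ would vanish. Hence
$$\sum_{\nu\le t_0}v(Y_\nu)\ge\kappa k\tag{5}$$
except with negligible probability. On (5), for $t_0\le t\le t_1$, Berry–Esseen gives
$$\mathbb P[\tilde S_t\ge x\mid X,Y]=\mathbb E[e^{-S_t}1\{S_t\ge x\}\mid Y]\le Ke^{-x}/\sqrt k .\tag{6}$$

The next lemma is the main converse tool. It says that a receiver that is often right with little surplus information must sometimes stop far too early.

**Lemma 1.** *Let $\hat w$ be a decision made at a stopping time $\sigma$, and put*
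$$q_\sigma=\mathbb P[t_0\le\sigma\le t_1,\ S_\sigma\le k-\sqrt k/4].$$
*For $z=O(\log k)$ and $r>0$,*
$$\mathbb P[\sigma<\infty,\ \hat w=W,\ R_\sigma\le k+z]\le K/r^2+Ke^{(z+r)/2}\sqrt{q_\sigma}+\mathrm{negl}.$$

*Proof:* By concavity of the square root, we may condition on $U$ and the feedback noise. Let $\Xi_t=\sum_{\nu\le t}(e^{-\imath(X_\nu;Y_\nu)}-1)$, a martingale with variance $O(t)$.

Let $B_w$ be the set of output sequences for which, with all sums computed for codeword $w$:

- $t_0\le\sigma\le t_1$ and $\hat w=w$;
- $k-\log^2k\le S_\sigma\le R_\sigma\le k+z$;
- $S_t\le k+2\log^2k$ and $\Xi_t\le r\sqrt k$ for all $t\le\sigma$.

These sets are disjoint, and membership is determined at time $\sigma$. Put $p_0=\mathbb P[Y\in B_W]$. By (F1), (F2) and Kolmogorov's inequality, the probability in the lemma is at most $p_0+K/r^2+\mathrm{negl}$.

The function $g=M^{-1}\sum_we^{S_\sigma(w)}1_{B_w}$ satisfies $0\le g\le e^z$ and $\mathbb E_Q[g]=p_0$. Form $Y'$ from $Y$ by replacing each symbol, independently with probability $\eta=k^{-1/2}$, by a fresh sample from $Q$.

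If $Y$ is i.i.d. $Q$, then $Y$ and $Y'$ are conditionally i.i.d. given the retained positions and symbols. Hence $\mathbb E_Q[g(Y)g(Y')]\ge p_0^2$. By symmetry, the event $\sigma(Y')\le\sigma(Y)$ carries at least half of this expectation, so
$$\mathbb E_Q\bigl[g(Y);\ t_0\le\sigma(Y')\le\sigma(Y)\bigr]\ge e^{-z}p_0^2/2 .$$
This event depends on $Y$ only up to time $\sigma(Y)$. Changing measure back, so that $Y$ is the true channel output, gives
$$\mathbb P\bigl[Y\in B_W,\ t_0\le\sigma(Y')\le\sigma(Y)\bigr]\ge e^{-z}p_0^2/2 .\tag{7}$$

Given $W$, the differences $S_t(Y')-S_t(Y)$ and $\Xi_t(Y')-\Xi_t(Y)$ are sums of independent terms whose $p$-th absolute moments are $O(\eta)$. The means of these terms are at most $-\eta\,d(X_\nu)$ and $K\eta$, respectively. By the Rosenthal and Doob inequalities, the maximal deviation of either sum from its mean up to time $t_1$ has $p$-th moment $O(k^{p/4})$. It therefore exceeds $\sqrt k/10$ with negligible probability.

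On $B_W$, for $t_0\le t\le\sigma(Y)$, we have $\sum_{\nu\le t}d(X_\nu)=Ct-(R_t-S_t)\ge k/2-2\log^2k$. So on the event in (7), except with negligible probability, at $t=\sigma(Y')$,
$$S_t(Y')\le k-\sqrt k/4,\qquad \Xi_t(Y')\le(r+K)\sqrt k .$$

Given $W$, the likelihood ratio of the first $t$ symbols of $Y'$ with respect to the channel law is
$$\prod_{\nu\le t}\bigl(1+\eta(e^{-\imath(X_\nu;Y'_\nu)}-1)\bigr)\le e^{\eta\Xi_t(Y')}\le e^{r+K}.$$
Thus the left side of (7) is at most $e^{r+K}q_\sigma+\mathrm{negl}$, and the lemma follows. ∎

Let $\mathcal G=\{\widehat W=W\}$, let $\mathcal E$ be its complement, and put
$$q=\mathbb P[\mathcal E,\ T\ge t_0],\qquad\omega=1+q/\alpha .$$
Either $\alpha=1/k$ or $q\le\epsilon=\alpha$, so $\omega\le2+kq$.

Apply Lemma 1 to the decision $\widehat W$ with $\sigma=T$. For a committed code we may instead use the decoding time, reset to $\infty$ when it exceeds $T$. In both cases $q_\sigma\le q+\mathrm{negl}$ by (F2). For $1\le z\le2b$, taking level $b-z$ and $r=z/2$ gives
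$$\mathbb P[\mathcal G,\ R_\sigma\le k+b-z]\le K/z^2+K\sqrt\omega\,e^{-z/4}.$$
For $z>2b$ the same bound follows from (F2). Integrating over $z$,
$$\mathbb E[(k+b-R_\sigma)^+;\mathcal G]\le K\sqrt\omega .\tag{8}$$

Optional stopping gives $C\,\mathbb E[T]=\mathbb E[R_T]$. Using the last part of (F1) on $\mathcal E$,
$$C\,\mathbb E[T]\ge\mathbb E[R_T;\mathcal G]+\tfrac C2\mathbb E[T;\mathcal E]-K,\qquad\text{where }\ \tfrac C2\mathbb E[T;\mathcal E]\ge kq/4 .\tag{9}$$
Since $K\sqrt\omega\le kq/8+O(1)$, (8) and (9) show that every code satisfies
$$C\,\mathbb E[T]\ge(1-\epsilon)(k+b)+kq/8-K .\tag{10}$$

## Appendix C: Proof of Theorem 2

### A. Achievability

Use (2) and (3) with a capacity-achieving $P_X$, $\gamma=k+b+\log3$ and $\delta=\alpha/3$. The overshoot of $S$ is at most $\imath_{\max}$, so Wald's identities give $\mathbb E[\tau]=\gamma/C+O(1)$ and $\operatorname{Var}\tau=O(k)$. Hence
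$$H(\tau)\le\tfrac12\log\bigl(2\pi e(\operatorname{Var}\tau+\tfrac1{12})\bigr)\le\tfrac12\log k+O(1).$$
For large $K_0$, the Chernoff bound gives $\mathbb P[\tau>\ell_{\rm m}]\le\alpha/3$. The code thus has error probability at most $\alpha$ and service time at most $(k+b)/C+\beta/D+O(1)$.

Now drop the packet with probability $(\epsilon-\alpha)/(1-\alpha)$. The error probability becomes at most $\epsilon$, and the service time is multiplied by $(1-\epsilon)/(1-\alpha)$. As $\alpha\le1/k$, the denominator contributes $O(1)$.

### B. Converse

Set $L(\sigma,T)=0$ if $T<\sigma$. Optional stopping gives
$$\mathbb E[R_{\min(\sigma,T)}]=C\,\mathbb E[\min(\sigma,T)],\qquad \mathbb E[L(\sigma,T)]=D\,\mathbb E[(T-\sigma+1)^+].$$
The two durations sum to $T$ or $T+1$. On $\mathcal E$, each walk is at least half its drift times its duration, minus a variable of bounded mean. With $Z=R_\sigma-k-b$ and $Z'=L(\sigma,T)-\beta$, we obtain
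$$\mathbb E[T]\ge\mathbb P[\mathcal G]\Bigl(\frac{k+b}C+\frac\beta D\Bigr)+\mathbb E\Bigl[\frac ZC+\frac{Z'}D;\mathcal G\Bigr]+\frac{t_0q}2-K .$$
Since $\omega\le2+kq$, it suffices to show that the middle term is at least $-K\sqrt\omega$.

Put $a=\max\{1,C/D\}$. Then
$$(Z/C+Z'/D)^-\le KZ^-+K(Z')^-\,1\{|Z|\le a(Z')^-\}.$$
The first term is controlled by (8). For the second, it suffices to prove
$$\sum_{z\ge1}z\,p_z\le K\sqrt\omega,\qquad\text{where }\ p_z=\mathbb P[\mathcal G,\ |Z|\le2az,\ Z'\le-z].$$
Ville's inequality gives $p_z\le e^{\beta-z}$, which handles $z>\log^2k$. For $z\le\log^2k$ we show that
$$p_z\le Kz\,\omega\,e^{-z/8}+K(\log^4k)/\sqrt k .\tag{11}$$
This suffices, because $p_z\le1$ and $\min\{1,x\}\le\sqrt x$.

The bound (11) is affine in $q$, so we may condition on $U$. For $t_0\le j\le t_1$ put
$$\pi_j=\mathbb P[\sigma=j,\ |R_j-k-b|\le2az,\ S_j\ge k-\log^2k].$$
By (F3), $\pi_j\le Kz/\sqrt k$. By (F1) and (F2),
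$$p_z\le\sum_j\pi_j\,\bar{\mathbb P}_j[T\ge j,\ L(j,T)\le\beta-z]+\mathrm{negl}.$$

Let $m\le\infty$ be the least $t$ with $\mathbb P[\sigma>t]<e^{-z/4}$. The event $\{T=t<\sigma\}$ is an error and has probability $\bar{\mathbb P}_\infty[T=t]\,\mathbb P[\sigma>t]$. Therefore
$$\bar{\mathbb P}_\infty[t_0\le T<m]\le e^{z/4}q .\tag{12}$$

Let $\rho=\int\sqrt{\mathrm dP^{(\mathrm s)}\mathrm dP^{(\mathrm c)}}<1$. We first discard three parts of the sum.

- The indices $j>m$ contribute at most $e^{-z/4}$.
- The indices $m-\log^2k\le j\le m$ contribute at most $K(\log^4k)/\sqrt k$.
- For $j<m-\log^2k$, the outcomes with $T\ge m$ have probability at most $\sum_{u>\log^2k}e^{\beta/2}\rho^u$, which is negligible.

It remains to treat $j\le T<m$. Let $\Gamma_t=\sum_{i\le t}e^{L(i,t)}$. For $t\ge j$,
$$\Gamma_te^{-L(j,t)}\le V_j:=\sum_{i<j}e^{L(i,j-1)}+\sum_{i\ge j}e^{-L(j,i-1)},\qquad\bar{\mathbb E}_j\sqrt{V_j}\le\frac2{1-\rho}.$$
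Hence $V_j>e^{z/4}$ has probability at most $Ke^{-z/8}$. Otherwise, $L(j,T)\le\beta-z$ implies $\Gamma_T\le e^{\beta-3z/4}$. Changing measure from $\bar{\mathbb P}_j$ to $\bar{\mathbb P}_\infty$, summing over $j$ and using (12), we bound the remaining part by
$$\frac{Kz}{\sqrt k}\,\bar{\mathbb E}_\infty\bigl[\Gamma_T;\ t_0\le T<m,\ \Gamma_T\le e^{\beta-3z/4}\bigr]\le Kz\,e^{-z/2}\,\frac q\alpha .$$
This proves (11). ∎

## Appendix D: Proof of Theorem 3

We show that for each small constant $x>0$, conditionally on $U$,
$$C\,\mathbb E[T]\ge k\,\mathbb P[\mathcal G]+x\sqrt k\,\bigl(\mathbb P[\mathcal G]-Kx-o(1)\bigr),\tag{13}$$
with $K$ independent of $x$. Averaging over $U$ and choosing $Kx<(1-\epsilon_0)/2$ then proves the theorem.

If the packet is dropped or the deadline is below $t_0$, then $\mathbb P[\mathcal G]$ is negligible and (13) is trivial. Otherwise, let $p$ be the probability that the test is positive under $P^{(\mathrm c)}$. We use (9), together with $\mathbb E[(k-R_T)^+;\mathcal G]\le1$, which follows from (F2).

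*Case $p\ge k^{-3/2}$.* Put $s=\lceil t_0/2\rceil$. Then
$$\mathbb P[\sigma\ge t_0,\ s\le T<t_0]=\mathbb P[\sigma\ge t_0]\bigl((1-p)^{s-1}-(1-p)^{t_0-1}\bigr)\ge p\,(t_0-s)\,\mathbb P[\sigma\ge t_0,\ T\ge t_0].$$
The last probability is at least $\mathbb P[\mathcal G]-\mathrm{negl}$. Thus $\mathbb E[T;\mathcal E]\ge\kappa\sqrt k\,(\mathbb P[\mathcal G]-o(1))$, and (9) gives (13).

*Case $p<k^{-3/2}$.* By Cauchy–Schwarz, the test is positive under $P^{(\mathrm s)}$ with probability at most $Kk^{-3/4}$. So on $\mathcal G$, except with probability $o(1)$, either $T\ge\sigma+\sqrt k$ or $T$ equals the deadline.

In the first case, (F1) and (F2) give $R_T\ge k+C\sqrt k/3$ except with probability $o(1)$. In the second, (F2) and (F3) show that success with $R_T\le k+x\sqrt k$ has probability at most $Kx+o(1)$. Hence
$$\mathbb P[\mathcal G,\ R_T\ge k+x\sqrt k]\ge\mathbb P[\mathcal G]-Kx-o(1),$$
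and (9) again gives (13). ∎

## Appendix E: Achievability in Theorem 4

By the dropping argument of Appendix C, it suffices to treat error probability $\alpha$. The receiver will announce its progress by pulses of decreasing length, and the transmitter will stop when it has seen them all.

### A. The Code

Choose constants $0<D_1<D_2<D_3<D_4<D$. If $D>C$, take $D_1>C$.

*Pulses.* List $2^m$ pulses of length $2^m$ for $m=m_0,m_0+1,\dots$, stopping as soon as the total length reaches $\beta/D_2$. Number them in reverse, so that the lengths are $\lambda_1\ge\dots\ge\lambda_J$. Put $r_j=\sum_{i>j}\lambda_i$. Then
$$r_0=\beta/D_2+O(\sqrt\beta),\qquad r_{j-1}\le2\lambda_j^2,\qquad\lambda_j\le2\sqrt{r_j}+2^{m_0}.$$

A *slot* of length $\lambda$ is an interval $\{i\lambda+1,\dots,(i+1)\lambda\}$. It *passes* if the sum of $\Lambda(\bar Y_\nu)$ over it is at least $D_4\lambda$. By the Chernoff bound, an all-$\mathrm c$ slot passes with probability at most $e^{-D_4\lambda}$, and an all-$\mathrm s$ slot fails with probability at most $e^{-\kappa\lambda}$. Fix $m_0\ge1$ with $\sum_{m\ge m_0}2^me^{-\kappa2^m}\le\frac12$.

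*Transmitter.* Draw the codebook as in (F4), and let $t_\pm=\lfloor k/C\pm K_0\sqrt{k\log k}\rfloor$. Stop at the first $t\in[t_-,t_+]$ for which there are disjoint passing slots $I_1<\dots<I_J$ with
$$|I_j|=\lambda_j,\qquad I_j\subset(t-\lambda_j^4,\,t]\qquad\text{for all }j.\tag{14}$$
If there is no such $t$, stop at $t_+$.

*Receiver.* Put $\gamma=k+b+K_1$, $\gamma_j=\gamma-D_1r_j$ and $\Theta=\lceil\log^3k\rceil>\lambda_1^4$. Let $\sigma$ be the first round in which some codeword reaches $\gamma$. From then on the receiver sends $\mathrm s$ and holds that codeword as its decision.

Before $\sigma$, whenever the receiver is idle and some codeword not selected before has information density at least $\gamma_1$, it selects one such codeword. It then runs an *episode* of $2\Theta$ rounds. Pulse $j$ is scheduled in the first slot $B_j$ of length $\lambda_j$ that starts after the selection, after $B_{j-1}$, and after the selected codeword has reached $\gamma_j$.

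The receiver sends $\mathrm s$ in those scheduled rounds that lie in the first $\Theta$ rounds of the episode. It sends $\mathrm c$ in all other rounds before $\sigma$. If $T<\sigma$, it outputs the last selected codeword.

Let $\tau_j$ be the first time the transmitted codeword reaches $\gamma_j$. Choose $K_0$ so that $\mathbb P[\tau_1<t_-]+\mathbb P[\tau_J>t_+]\le\alpha/4$.

### B. Error Probability

A wrong codeword reaches $\gamma$ with probability at most $\alpha e^{-K_1}$. Apart from this event and $\tau_J>t_+$, an error requires (14) to hold at some $t<\sigma$ at which the last selected codeword is wrong or none has been selected.

Condition on all forward variables. Every $\mathrm s$ examined in (14) belongs to the latest episode. Suppose that this episode has begun $j$ pulses by time $t$. We claim that the slots $I_i$ disjoint from $B_1,\dots,B_j$, which are all-$\mathrm c$, have total length at least $r_j$.

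Let $i_0\le j$ be the largest index for which $I_{i_0}$ does not precede $B_{i_0}$, or $0$ if there is none. For $i>i_0$, the slot $I_i$ can meet only slots $B_h$ with $i_0<h\le j$ and $h<i$. These are at least as long as $I_i$. All lengths are powers of two, so $I_i$ either lies inside one of them or is disjoint from all of them. The slots $I_i$ with $i>i_0$ have total length $r_{i_0}$, and those inside some $B_h$ have total length at most $r_{i_0}-r_j$. This proves the claim.

If $t$ is $u\ge16^{m_0}$ rounds past $B_j$, then every $I_i$ with $\lambda_i^4\le u$ is also all-$\mathrm c$. These slots have total length at least $\min\{r_0,\sqrt u/4\}$.

Each $I_i$ has at most $\lambda_i^3$ possible positions. Take a union bound over index sets and positions. The probability that disjoint all-$\mathrm c$ slots of total length at least $r$ pass is at most
$$e^{-D_3r}\prod_i\bigl(1+\lambda_i^3e^{-(D_4-D_3)\lambda_i}\bigr)\le Ke^{-D_3r}.$$

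Now sum over $t$. The rounds in which a given episode has begun exactly $j\ge1$ pulses contribute at most $K(1+r_j^2)e^{-D_3r_j}$, plus $Ke^{-D_3r_0}$ per round. Rounds with $j=0$, or with no episode, contribute $Ke^{-D_3r_0}$ each.

No codeword is selected twice. So the expected number of wrong episodes that begin pulse $j$ is at most $Me^{-\gamma_j}=\alpha e^{-K_1+D_1r_j}$. The probability of this type of error is therefore at most
$$K\alpha e^{-K_1}\sum_j(1+r_j^2)e^{-(D_3-D_1)r_j}+K\sqrt{k\log k}\;e^{-D_3\beta/D_2}\le K\alpha e^{-K_1}+o(\alpha).$$
For a large constant $K_1$, the total error probability is at most $\alpha$.

### C. Service Time

Now let $B_1,\dots,B_J$ be the schedule that results if the transmitted codeword is selected at $\tau_1$. Let $t^*>\tau_J$ be its last round. A pulse that is ready when its predecessor ends follows it without a gap. Considering the last pulse that had to wait, we get
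$$t^*\le\max_j(\tau_j+r_j+2\lambda_j).\tag{15}$$
For the same reason, $B_i$ starts at most $\tau_J-\tau_i+2r_{i-1}$ rounds before $t^*$.

We first show that $\mathbb E[(T-t^*)^+]=O(1)$. The event that $\tau_1<t_-$, or $\tau_J>t_+$, or $\tau_J>\tau_1+\Theta$ has probability $O(1/k)$. It contributes $O(1)$ because $T\le t_+$, and we exclude it from now on.

Call the transmission *blocked* if a wrong codeword is at or above $\gamma_1$ in some round of $[\tau_1-2\Theta,\tau_1]$. By (6), this has probability at most
$$K\Theta\,e^{k-\gamma_1}/\sqrt k+\mathrm{negl}\le K\Theta\,e^{-\beta+D_1r_1}+\mathrm{negl}\le k^{-\kappa}.$$
If the transmission is not blocked, every $B_j$ is all-$\mathrm s$. In any case, all rounds after $t^*$ carry $\mathrm s$.

Fix $m>m_0$. In each slot of length $4^m$ after $t^*$, place the pulses shorter than $2^m$ back to back, longest first, and call this a *trial*. Trials are independent, and in each one all the slots pass with probability at least $\frac12$.

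A passing trial within $16^m/2$ rounds of $t^*$ yields (14), provided that each $B_i$ with $\lambda_i\ge2^m$ passes and starts fewer than $\lambda_i^4/2$ rounds before $t^*$. The climb from $\gamma_i$ to $\gamma$ is at most $2D_1\lambda_i^2$. By the Chernoff bound, the proviso therefore fails for $B_i$ with probability at most $Ke^{-\kappa\lambda_i}$. Thus
$$\mathbb P[T>t^*+16^m/2,\ \text{not blocked}]\le Ke^{-\kappa2^m}+2^{1-4^m/2},$$
and the unblocked case contributes $O(1)$ after summation over $m$.

In the blocked case, take the least $m$ with $2^m>\lambda_1$. A single passing trial then yields (14), and the mean wait is $O(\log k)$. This case contributes $o(1)$.

It remains to bound $\mathbb E[t^*]$ using (15).

*Case $D>C$.* From $\tau_j$ to $\tau_J$ the walk must climb at least $D_1r_j-\imath_{\max}$, and $D_1>C$. Hence $\mathbb P[\tau_J-\tau_j<r_j+2\lambda_j]\le Ke^{-\kappa r_j}$. Summing over $j$,
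$$\mathbb E[t^*]\le\mathbb E[\tau_J]+O(1)=(k+b)/C+O(1).$$

*Case $D\le C$.* Now $D_1<C$, so $\mathbb E[(\tau_j-\tau_1-(r_1-r_j))^+]\le Ke^{-\kappa(r_1-r_j)}$. Hence
$$\mathbb E[t^*]\le\mathbb E[\tau_1]+r_1+O(\sqrt\beta)=\frac{k+b}C+\Bigl(1-\frac{D_1}C\Bigr)\frac\beta{D_2}+O(\sqrt\beta).$$
Letting $D_1\uparrow D$ completes the proof. ∎

## Appendix F: Converse in Theorem 4

For $D\ge C$, the lower bounds follow from (10). Let $D<C$. By (10) we may assume $kq\le\log^2k$, and hence
$$q\le\alpha\log^2k .\tag{16}$$

Fix a small $\delta>0$; constants in $O(\delta)$ do not depend on $\delta$. We say that a statement holds *typically* if the probability that $\mathcal G$ occurs and the statement fails tends to zero. By (9) and (F2), if $R_T\ge k+y$ typically, with $y=O(b)$, then
$$C\,\mathbb E[T]\ge(1-\epsilon)(k+y)-o(b).\tag{17}$$

Fix $p>0$ and an integer $u=O(b)$. Call round $j$ *ripe* if $T\ge j$ and, given $(U,\bar Y^{j-1})$, some string of feedback symbols in rounds $j,\dots,j+u$ makes the transmitter stop in those rounds with probability at least $p$. This notion has two properties.

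**(R1)** If a round $\sigma$ is determined by the forward variables, then $\mathbb P[\sigma\text{ not ripe},\ \sigma\le T\le\sigma+u]\le p$.

**(R2)** If $j$ is ripe, then *every* string makes the transmitter stop in those rounds with probability at least $\frac p2e^{-D(u+1)-\delta b}$.

Property (R1) is immediate. For (R2), the log-likelihood ratio between the output laws of two strings has mean at most $D(u+1)$ and variance $O(b)$. Apply Chebyshev's inequality and change measure.

### A. Arbitrary Codebooks

Let $\Omega_t(w)$ be the posterior log-odds of $w$ given $(U,Y^t)$. Let $\sigma$ be the first time that some $\Omega_t(w)\ge\delta b$, and let $\hat w$ be that message. Then $\mathbb P[\sigma<\infty,\ \hat w\ne W]\le e^{-\delta b}$.

Comparing the posterior probabilities of success and error at time $T$, and using (16),
$$\mathbb P[\mathcal G,\ T\ge t_0,\ \Omega_T(W)\le(1-\delta)b]\le e^{(1-\delta)b}q\to0 .$$
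So typically $\sigma\le T$, $\hat w=W$ and $\Omega_T(W)>(1-\delta)b$. We may also assume $T\le t_1$, since otherwise $R_T\ge3k/2$ by (F1).

An increment of $\Omega_t(W)$ is the log-likelihood ratio of $P_{X_t}$ against a mixture of the laws $P_x$. Its conditional mean is at most $C_1$ by convexity, and its conditional exponential moments are bounded by (A1). Hence typically $\Omega_\sigma(W)\le2\delta b$ and $\Omega_T(W)-\Omega_\sigma(W)\le(C_1+\delta)(T-\sigma)+\delta b$. It follows that, typically,
$$T-\sigma\ge(1-O(\delta))\,b/C_1 .\tag{18}$$

Next we claim that, for constants $z$ and $v\ge0$ with $z+Dv\le1-3\delta$,
$$\mathbb P[\mathcal G,\ R_\sigma\le k+zb,\ \sigma\le T\le\sigma+vb]\to0 .\tag{19}$$
Suppose instead that this probability is at least $2p>0$ along a sequence of codes. Take $u=\lfloor vb\rfloor$. Let $\sigma'=\sigma$ if $\sigma$ is ripe, and $\sigma'=\infty$ otherwise. By (R1),
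$$\mathbb P[\sigma'<\infty,\ \hat w=W,\ R_{\sigma'}\le k+zb]\ge p-o(1).$$
Lemma 1, with $r$ a large constant, gives $q_{\sigma'}\ge\kappa e^{-zb}$.

On the event defining $q_{\sigma'}$, (R2) shows that $T\le\sigma'+u$ with conditional probability at least $\kappa e^{-(Dv+\delta)b}$. In that case, except with negligible probability, $S_T\le k-\sqrt k/5$ by (F1), and decoding fails by (F2). Thus $q\ge\kappa\alpha e^{2\delta b}-\mathrm{negl}$, which contradicts (16). This proves (19).

By (F2), typically $R_\sigma\ge k-\delta b$. Apply (19) to the finitely many admissible pairs $(z,v)$ of multiples of $\delta$ with $z\ge-\delta$. We find that, typically,
$$R_\sigma-k+D(T-\sigma)\ge(1-O(\delta))b .$$
By (F1), typically $R_T-R_\sigma\ge(C-\delta)(T-\sigma)-\delta b$. Combining these bounds with (18), for $\delta<C-D$,
$$R_T-k\ge b+(C-D)b/C_1-O(\delta)b\qquad\text{typically}.$$
Use (17) and let $\delta\to0$. This proves the lower bound in part 2.

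### B. Random Codebooks

Let $\tau$ be the first time $S_t$ reaches $\gamma_0=k-\frac12\log k$, and take $u=\lfloor(1-4\delta)\beta/D\rfloor$. By (F2), typically $T\ge\tau$. We show that $\mathbb P[\tau\le T\le\tau+u]\to0$. Then (F1) gives, typically,
$$R_T\ge k-\tfrac12\log k+C\beta/D-O(\delta)\beta,$$
and (17) proves part 3.

Let $\mathbb Q$ be the law under which the forward outputs are i.i.d. $Q$ and independent of $U$. Fix a large constant $a$. Let $\mathcal W$ be the set of rounds $j$ with $|j-k/C|\le a\sqrt k$, and put $t_2=\lceil k/C+2a\sqrt k\rceil$. Call $Y^j$ *regular* if (5) holds and $\sum_{\nu\le j}\mu(Y_\nu)\le Cj+a\sqrt k$. Let $N_j$ count the codewords at or above $\gamma_0$ in round $j$.

By the Chebyshev and Kolmogorov inequalities and (6), with probability at least $1-O(a^{-2})-o(1)$ we have $\tau\in\mathcal W$, $Y^\tau$ regular, and $N_\tau\le\log k$.

Restricted to $\{\tau=j\}$, the law of $(U,Y^j,\bar Y^{j-1})$ has density at most $N_je^{\gamma_0+\imath_{\max}}/M\le KN_j/\sqrt k$ with respect to $\mathbb Q$. So (R1) and (R2) give
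$$\mathbb P[\tau\le T\le\tau+u]\le p+O(a^{-2})+o(1)+\frac{K\log k}{\sqrt k}\,e^{(1-3\delta)\beta}\sum_{j\in\mathcal W}\mathbb Q[j\le T\le j+u,\ Y^j\text{ regular}].\tag{20}$$

Let $\phi(Y)=\mathbb P[S_{t_2}\le k-\sqrt k\mid Y^{t_2}]$. If $Y^j$ is regular for some $j\in\mathcal W$, then $\sum_{\nu\le t_2}\mu(Y_\nu)\le k+K\sqrt k$, and Berry–Esseen gives $\phi(Y)\ge\kappa$. The sum in (20) is therefore at most
$$K(u+1)\,\mathbb E_{\mathbb Q}[\phi(Y);\ t_0\le T\le t_2].$$

Restricted to $\{S_{t_2}\le k-\sqrt k\}$, the true law of the codebook and the first $t_2$ outputs has density
$$M^{-1}\sum_we^{S_{t_2}(w)}\,1\{S_{t_2}(w)\le k-\sqrt k\}$$
with respect to $\mathbb Q$. Given the outputs, this is an average of $M$ i.i.d. terms. It has mean $\phi(Y)$ and variance at most $e^{-\sqrt k}$. Hence, by (F1) and (F2),
$$\mathbb E_{\mathbb Q}[\phi(Y);\ t_0\le T\le t_2]\le\mathbb P[t_0\le T\le t_2,\ S_{t_2}\le k-\sqrt k]+\mathrm{negl}\le q+\mathrm{negl}.$$

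By (16) and $e^\beta=\sqrt k/\alpha$, the last term of (20) is $O(e^{-3\delta\beta}\log^4k)=o(1)$. Letting $p\to0$ and $a\to\infty$ completes the proof. ∎

## References

[1] J. Östman, R. Devassy, G. Durisi, and E. G. Ström, "Short-packet transmission via variable-length codes in the presence of noisy stop feedback," arXiv:1909.01049, 2019.

[2] Y. Polyanskiy, H. V. Poor, and S. Verdú, "Feedback in the non-asymptotic regime," *IEEE Trans. Inf. Theory*, vol. 57, no. 8, 2011.

[3] J. Östman, "Short-packet communication with noisy stop feedback: Fundamental bounds and explicit codes," arXiv:2612.04737, 2026.

[4] R. C. Yavas, "A tight second-order converse bound for variable-length feedback codes," arXiv:2609.11368, 2026.

[5] R. C. Yavas, V. Kostina, and M. Effros, "Variable-length sparse feedback codes for point-to-point, multiple access, and random access channels," arXiv:2103.09373.

[6] S. C. Draper and A. Sahai, "Variable-length channel coding with noisy feedback," *Eur. Trans. Telecommun.*, vol. 19, 2008.

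[7] U. Niesen and A. Tchamkerten, "Tracking stopping times through noisy observations," *IEEE Trans. Inf. Theory*, vol. 55, no. 1, 2009.

[8] E. S. Page, "Continuous inspection schemes," *Biometrika*, vol. 41, 1954.

[9] T. L. Lai, "Information bounds and quick detection of parameter changes in stochastic systems," *IEEE Trans. Inf. Theory*, vol. 44, no. 7, 1998.

[10] A. G. Tartakovsky and V. V. Veeravalli, "General asymptotic Bayesian theory of quickest change detection," *Theory Probab. Appl.*, vol. 49, no. 3, 2005.

[11] M. V. Burnashev, "Data transmission over a discrete channel with feedback. Random transmission time," *Probl. Inf. Transm.*, vol. 12, no. 4, 1976.

[12] P. Berlin, B. Nakiboğlu, B. Rimoldi, and E. Telatar, "A simple converse of Burnashev's reliability function," *IEEE Trans. Inf. Theory*, vol. 55, no. 7, 2009.

[13] Y. Polyanskiy, H. V. Poor, and S. Verdú, "Channel coding rate in the finite blocklength regime," *IEEE Trans. Inf. Theory*, vol. 56, no. 5, 2010.

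[14] R. O'Donnell, *Analysis of Boolean Functions*. Cambridge Univ. Press, 2014.

[15] G. Berardinelli, S. R. Khosravirad, K. I. Pedersen, F. Frederiksen, and P. Mogensen, "Enabling early HARQ feedback in 5G networks," in *Proc. IEEE VTC Spring*, 2016.

[16] G. Lorden, "On excess over the boundary," *Ann. Math. Statist.*, vol. 41, no. 2, 1970.
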